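\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\renewcommand\div{\operatorname{div}}
\newcommand{\ur}{\underline{r}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title[A short proof of the prescribed point area estimate]{A short proof of the prescribed point area estimate in constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp lower bound, due to Naff and Zhu, for the area of a minimal submanifold through a given point of a hyperbolic ball. The proof covers every dimension and codimension, the case of equality, and their theorem in the sphere. It rests on two applications of the divergence theorem and the fact that a convex function lies above its tangent line.
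\end{abstract}
\maketitle

\section{Introduction}

This note concerns the least possible area of a minimal submanifold of a geodesic ball that is required to contain a given point. Let $M$ be $\mathbb{H}^n$ or $\mathbb{S}^n$, and let $B^n_R\subset M$ be the open ball with centre $o$ and radius $R$, where $R<\frac{\pi}{2}$ in the sphere. Fix $y\in B^n_R$ and $1\le k\le n-1$. An \emph{orthogonal disk at $y$} is a totally geodesic $k$-disk with boundary in $\pr B^n_R$ that meets the geodesic from $o$ to $y$ at a right angle at $y$. (If $y=o$, every such disk through $o$ counts.) Its radius $\ur=\ur(y)$ is determined by
\begin{equation}\label{eq:ur}
\cosh \ur=\frac{\cosh R}{\cosh d(o,y)}\quad\text{in }\mathbb{H}^n,
\qquad
\cos \ur=\frac{\cos R}{\cos d(o,y)}\quad\text{in }\mathbb{S}^n,
\end{equation}
and we write $|B^k_{\ur}|$ for its area. Minimal submanifolds are understood to be smooth and compact, with boundary.

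In Euclidean space, Brendle and Hung \cite{BH17} showed that the orthogonal disks have least area among minimal submanifolds through $y$. Our purpose is to give a simpler proof of the following two theorems of Naff and Zhu.

\begin{theorem}[\cite{NZ22a}]\label{thm:hyp}
Let $M=\mathbb{H}^n$. If $\Sigma\subset \overline{B^n_R}$ is a minimal submanifold of dimension $k$ with $y\in\Sigma$ and $\pr\Sigma\subset\pr B^n_R$, then
\[
|\Sigma|\ge |B^k_{\ur(y)}|.
\]
Equality holds exactly when $\Sigma$ is an orthogonal disk at $y$.
\end{theorem}

\begin{theorem}[\cite{NZ22a}]\label{thm:sph}
The same statement, including the case of equality, holds for $M=\mathbb{S}^n$ provided that
\begin{enumerate}[label=(\alph*)]
\item $k=1$; or
\item $\cos(d(o,y)+R)\ge\sqrt{2/k}$.
\end{enumerate}
\end{theorem}

The Euclidean problem goes back to Alexander, Hoffman and Osserman \cite{AHO74,AO75}. Brendle and Hung solved it by applying the first variation formula to an explicit vector field, and Zhu \cite{Zhu18} recovered their estimate from a monotonicity formula with moving centre (see also \cite{Pha25}). In the curved setting we know of two proofs, both by Naff and Zhu. The first \cite{NZ22a} builds a vector field in Fermi coordinates about the geodesic through $o$ and $y$, and reduces its divergence estimate to a second order differential inequality. The second \cite{NZ22b}, which treats $k\ge2$, uses a monotonicity formula whose domains and weights both vary with the parameter.

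The closest precedent for our argument is a Euclidean criterion of Berndtsson \cite[Theorem 6.3]{Ber19}: a convex function that equals $|x-y|^k$ on the boundary of a domain bounds the area from below through its value at $y$. Naff and Zhu considered the direct analogue of this criterion in curved space, and found that it produces cross terms which are hard to control; see the last remark of \cite[Section 3]{NZ22a}. Our observation is that the difficulty disappears when the Laplacian is replaced by a weighted one.

Here is the argument in $\mathbb{H}^n$, for $k\ge 2$. Let $r$ and $r_o$ be the distances from $y$ and $o$. On a minimal submanifold, $\cosh r$ and $\cosh r_o$ solve the same linear equation, so their quotient $q=\cosh r_o/\cosh r$ solves
\[
\div(\cosh^2 r\,\nabla q)=0.
\]
The weight $\cosh^2r$ is constant on spheres about $y$. Using this, we show that any solution which is at most $|B^k_r|$ on $\pr\Sigma$ is at most $|\Sigma|$ at $y$. Finally, on $\pr B^n_R$ the area $|B^k_r|$ is a convex function of $q$. Its tangent line at $q(y)$ is therefore such a solution, and has the value $|B^k_{\ur}|$ at $y$.

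No adapted coordinates, specially designed vector field or differential inequality are needed, and no result of the papers above is used. Remark \ref{rmk:compare} explains how the steps correspond to those of \cite{NZ22a}.

Section \ref{sec:prelim} contains two elementary lemmas, and Section \ref{sec:proof} proves both theorems. Section \ref{sec:other}, which is not needed for the proofs, discusses general boundaries and larger spherical caps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\kappa=\pm1$ be the curvature of $M$. Put $(\sn,\cs)=(\sinh,\cosh)$ if $\kappa=-1$ and $(\sn,\cs)=(\sin,\cos)$ if $\kappa=1$, so that $\cs'=-\kappa\sn$ and $\cs^2+\kappa\sn^2=1$. Set
\[
A(t)=\int_0^t\sn(\tau)^{k-1}\,d\tau,\qquad\text{so that}\qquad |B^k_t|=|\mathbb{S}^{k-1}|\,A(t).
\]
We write $r_z=d(z,\cdot)$, and abbreviate $r=r_y$. The operators $\nabla$, $\div$ and $\Delta$ are always those of $\Sigma$. In particular $|\nabla r|\le1$.

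\subsection{Two divergence formulae}
The function $\cs(r_z)$ is the restriction to $M$ of a linear function on $\mathbb{R}^{n,1}$ or $\mathbb{R}^{n+1}$, and its Hessian on $M$ is $-\kappa\cs(r_z)g$. Taking the trace along a $k$-dimensional minimal submanifold gives the standard identity
\begin{equation}\label{eq:linear}
\Delta\cs(r_z)=-\kappa k\cs(r_z).
\end{equation}
This is our only use of minimality when $k\geq 2$. (See \cite{Ngu21} for a systematic use of these functions in monotonicity formulae.) In the next lemma, the first formula is classical, cf.\ \cite{CG92}, and the second is the familiar equation for a quotient of two solutions.

\begin{lemma}\label{lem:div}
Suppose $\Sigma$ is minimal and $\cs(r)>0$ on $\Sigma$. Put
\[
X=\frac{\nabla r}{\sn(r)^{k-1}},\qquad q=\frac{\cs(r_o)}{\cs(r)}.
\]
Then $\div X\ge0$ on $\Sigma\setminus\{y\}$, and $\div(\cs(r)^2\nabla q)=0$ on $\Sigma$.
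\end{lemma}

\begin{proof}
For $z=y$, \eqref{eq:linear} reads $\div(\sn(r)\nabla r)=k\cs(r)$. Since $X=\sn(r)^{-k}\cdot\sn(r)\nabla r$,
\[
\div X=\frac{k\cs(r)}{\sn(r)^k}\,(1-|\nabla r|^2)\ge0.
\]
Also $\div(\cs(r)^2\nabla q)=\cs(r)\Delta\cs(r_o)-\cs(r_o)\Delta\cs(r)$, which vanishes by \eqref{eq:linear}.
\end{proof}

\subsection{The totally geodesic case}

\begin{lemma}\label{lem:flat}
Let $P\subset M$ be a complete totally geodesic $k$-dimensional submanifold through $y$. Then $|P\cap B^n_R|\ge|B^k_{\ur(y)}|$, with equality exactly when $P\cap\overline{B^n_R}$ is an orthogonal disk at $y$.
\end{lemma}

\begin{proof}
Let $z$ be the point of $P$ nearest to $o$. By the Pythagorean theorem, $\cs(r_o)=\cs(d(o,z))\cs(r_z)$ on $P$, so $P\cap B^n_R$ is a disk of radius $\ur(z)$. By \eqref{eq:ur} this radius is a strictly decreasing function of $d(o,z)$. Hence $\ur(z)\ge\ur(y)$, with equality exactly when $z=y$.
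\end{proof}

\section{Proof of Theorems \ref{thm:hyp} and \ref{thm:sph}}\label{sec:proof}

\subsection{An area bound from a comparison function}
The following proposition makes no reference to the ball $B^n_R$.

\begin{proposition}\label{prop:main}
Let $\Sigma\subset M$ be a $k$-dimensional minimal submanifold with $y\in\Sigma\setminus\pr\Sigma$ and $\cs(r)>0$ on $\Sigma$. Suppose $v\in C^\infty(\Sigma)$ satisfies
\begin{enumerate}
\item[\textup{(C1)}] $\div(\cs(r)^2\nabla v)\ge0$ on $\Sigma$;
\item[\textup{(C2)}] $v\le A(r)$ on $\pr\Sigma$.
\end{enumerate}
Then
\[
|\Sigma|\ge\int_\Sigma|\nabla r|^2\ge|\mathbb{S}^{k-1}|\,v(y).
\]
\end{proposition}

\begin{proof}
We may assume $v(y)>0$. Let $D=\{v>A(r)\}\subset\Sigma$.

\emph{Step 1.} The Lipschitz function $\phi=\max(v-A(r),0)$ vanishes on $\pr\Sigma$ by (C2). Since $\div X\ge0$, the divergence theorem for $\phi X$ gives, for small $\varepsilon>0$,
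\begin{equation}\label{eq:eps}
\frac{1}{\sn(\varepsilon)^{k-1}}\int_{\{r=\varepsilon\}}\phi\,|\nabla r|
=-\int_{\{r>\varepsilon\}}\div(\phi X)
\le-\int_{\{r>\varepsilon\}}\langle\nabla\phi,X\rangle.
\end{equation}
Let $\varepsilon\to0$. As $\Sigma$ is smooth at $y$, the left side tends to $|\mathbb{S}^{k-1}|\,v(y)$, and $|X|\le\sn(r)^{1-k}$ is integrable on $\Sigma$. We have $\nabla\phi=\nabla v-\sn(r)^{k-1}\nabla r$ on $D$, and $\nabla\phi=0$ almost everywhere else. Therefore
\begin{equation}\label{eq:step1}
|\mathbb{S}^{k-1}|\,v(y)\le\int_D|\nabla r|^2-\int_D\langle\nabla v,X\rangle.
\end{equation}

\emph{Step 2.} It remains to show that the last integral is nonnegative. With $\nu=\nabla r/|\nabla r|$, the coarea formula gives
\[
\int_D\langle\nabla v,X\rangle=\int_0^{\max_\Sigma r}\frac{1}{\sn(t)^{k-1}}\left(\int_{D\cap\{r=t\}}\pr_\nu v\right)dt.
\]
By Sard's theorem, it is enough to show that the inner integral is nonnegative when $t$ is a regular value of $r$.

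Let $\chi:\mathbb{R}\to[0,1]$ be smooth, nondecreasing, and zero on a neighbourhood of $(-\infty,A(t)]$. On $\pr\Sigma\cap\{r\le t\}$ we have $v\le A(r)\le A(t)$, so $\chi(v)$ vanishes near this set. The divergence theorem and (C1) now give
\[
\cs(t)^2\int_{\{r=t\}}\chi(v)\,\pr_\nu v
=\int_{\{r<t\}}\div\big(\chi(v)\cs(r)^2\nabla v\big)
\ge\int_{\{r<t\}}\chi'(v)\cs(r)^2|\nabla v|^2\ge0.
\]
Letting $\chi$ increase to the indicator function of $(A(t),\infty)$, we obtain $\int_{D\cap\{r=t\}}\pr_\nu v\ge0$, as required.
\end{proof}

If $\Sigma$ is only immersed, each further sheet through $y$ adds a nonnegative term to the left side of \eqref{eq:eps}, and the proof is otherwise unchanged.

\subsection{Choice of the comparison function}\label{sec:choice}
Let $\Sigma$ be as in Theorem \ref{thm:hyp} or \ref{thm:sph}, with $k\ge2$, and put $L=d(o,y)+R$. Then $r\le L$ on $\Sigma$, and $0<\ur\le L$. Moreover
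\begin{equation}\label{eq:range}
\cs(t)\ge\sqrt{2/k}\qquad\text{for }0\le t\le L.
\end{equation}
In $\mathbb{H}^n$ this holds because $\cosh\ge1$, and in $\mathbb{S}^n$ it is condition (b). In particular $\cs(r)>0$ on $\Sigma$. Define
\[
p(t)=\sn(t)^{k-2}\cs(t)^2,\qquad\text{so that}\qquad p'(t)=\sn(t)^{k-3}\cs(t)\big(k\cs(t)^2-2\big).
\]
By \eqref{eq:range}, $p$ is nondecreasing on $(0,L]$. Our comparison function is the following affine function of $q$:
\begin{equation}\label{eq:v}
v=A(\ur)+\kappa\,p(\ur)\left(\frac{q}{\cs(R)}-\frac{1}{\cs(\ur)}\right).
\end{equation}

\begin{lemma}\label{lem:v}
The function $v$ satisfies \textup{(C1)} and \textup{(C2)}, and $v(y)=A(\ur)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:div} gives (C1), with equality. By \eqref{eq:ur} we have $q(y)/\cs(R)=1/\cs(\ur)$, so $v(y)=A(\ur)$. On $\pr\Sigma$ we have $r_o=R$, and so $q/\cs(R)=1/\cs(r)$. Since $(\kappa/\cs)'=\sn/\cs^2$ and $A'=p\sn/\cs^2$, it follows that on $\pr\Sigma$
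\begin{equation}\label{eq:tangent}
A(r)-v=\int_{\ur}^{r}\big(p(t)-p(\ur)\big)\frac{\sn(t)}{\cs(t)^2}\,dt.
\end{equation}
This is nonnegative, whether $r\ge\ur$ or $r\le\ur$, because $p$ is nondecreasing.
\end{proof}

\subsection{The area estimates and the case of equality}

\begin{proof}[Proof of Theorems \ref{thm:hyp} and \ref{thm:sph}]
Let $P=\exp_y(T_y\Sigma)$. If $P\cap B^n_R\subset\Sigma$, then Lemma \ref{lem:flat} gives both the estimate and the characterisation of equality. This inclusion is automatic for $k=1$, when $\Sigma$ consists of geodesics ending on $\pr B^n_R$.

For $k\ge2$, Proposition \ref{prop:main} and Lemma \ref{lem:v} give
\[
|\Sigma|\ge\int_\Sigma|\nabla r|^2\ge|\mathbb{S}^{k-1}|\,A(\ur)=|B^k_{\ur}|.
\]
Suppose that equality holds. Then $|\nabla r|=1$ on $\Sigma\setminus\{y\}$, so the ambient radial field from $y$ is tangent to $\Sigma$. A radial geodesic through a point of $\Sigma\setminus\{y\}$ therefore stays in $\Sigma$ until it reaches $y$ or $\pr\Sigma$. Following these geodesics inwards shows that $\Sigma$ agrees with $P$ near $y$. Following them outwards shows that $P\cap B^n_R\subset\Sigma$, which is the case already treated.
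\end{proof}

\begin{remark}\label{rmk:compare}
Several ingredients have counterparts in \cite{NZ22a}. The field $\cs(r)^2\nabla q$ is a constant multiple of the tangential part of the Killing field used there, and the factor $k\cs^2-2$ is also the source of condition (b) there. Step 1 corresponds to the radial term in the vector field of Naff and Zhu. Step 2 replaces its correction term, which goes back to \cite{BH17} and involves a second singular function, by the sign of a flux. The affine function \eqref{eq:v} replaces their nonlinear function $A(u_s)$, and this is why no differential inequality has to be checked.
\end{remark}

\section{Other boundaries and larger caps}\label{sec:other}

\subsection{General boundaries}
Let $\Sigma$ and $y$ be as in Proposition \ref{prop:main}. By \eqref{eq:linear}, $\Delta\cs(r)$ has a strict sign, so no component of $\Sigma$ is closed. We may therefore solve $\div(\cs(r)^2\nabla v)=0$ with $v=A(r)$ on $\pr\Sigma$. If $\omega$ denotes the harmonic measure of this operator at $y$, the proposition becomes
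\[
|\Sigma|\ge\int_{\pr\Sigma}|B^k_{r(x)}|\,d\omega(x).
\]
When $\pr\Sigma\subset\pr B^n_R$, Lemma \ref{lem:div} shows that the $\omega$-average of $1/\cs(r)$ is $1/\cs(\ur)$. Thus Section \ref{sec:choice} amounts to Jensen's inequality for $A$, viewed as a function of $1/\cs$.

\subsection{Larger spherical caps}
Let $M=\mathbb{S}^n$, $k\ge3$ and $y\ne o$. The proof above still works if (b) is replaced by
\begin{equation}\label{eq:weaker}
L<\tfrac{\pi}{2}\qquad\text{and}\qquad A(L)-A(\ur)\ge p(\ur)\,(\sec L-\sec\ur).
\end{equation}
To see this, write $E(r)$ for the right side of \eqref{eq:tangent}. We need only that $E\ge0$ on $(0,L]$, and \eqref{eq:weaker} says that $E(L)\ge0$. On $(0,\frac\pi2)$ the function $p$ increases strictly up to the point $t_*$ where $k\cos^2t_*=2$, and then decreases strictly. Since $\ur<L$, the inequality $E(L)\ge0$ forces $\ur<t_*$, so $E\ge0$ on $(0,\ur]$. On $[\ur,L]$, the derivative $E'$ changes sign at most once, from positive to negative, so $E\ge\min(E(\ur),E(L))=0$ there too.

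Condition (b) implies $E(L)>0$, so by continuity \eqref{eq:weaker} is strictly weaker than (b). Another weakening of (b) appears in \cite[Section 3]{NZ22a}, and we have not compared the two. Naff and Zhu conjecture that the estimate holds for every $k$ and every $R<\frac\pi2$. The present argument does not settle that question.

\end{document}
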